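# The dichotomy for signed graph homomorphisms, by counting cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** The switching homomorphism problem for a connected signed graph is polynomial if its core has at most two edges, and NP-complete otherwise. We give a short proof that treats all hard targets by one argument and does not use the Hell–Nešetřil theorem. If the core has at least three edges, then an auxiliary graph has an even number of cliques. That parity alone yields a reduction from 1-in-3-SAT.

## 1. Introduction

A *signed graph* is a finite graph whose edges are labelled $+$ or $-$. Loops are allowed, and parallel edges must have different signs. Two parallel edges between distinct vertices form a *negative digon*.

An *s-homomorphism* from $G$ to $H$ is a map $\varphi:V(G)\to V(H)$ that preserves edges and their signs after switching at some vertices of $G$. That is, there are signs $s(u)$, for $u\in V(G)$, such that for each edge $uv$ of sign $\sigma$ in $G$, there is an edge $\varphi(u)\varphi(v)$ of sign $s(u)\,\sigma\,s(v)$ in $H$. The problem s-Hom$(H)$ asks whether a given $G$ has an s-homomorphism to $H$. The *s-core* of $H$ is a smallest subgraph to which $H$ has an s-homomorphism.

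**Theorem.** *Let $H$ be a connected signed graph. Then s-Hom$(H)$ is solvable in polynomial time if the s-core of $H$ has at most two edges, and is NP-complete otherwise.*

### Previous results

Brewster, Foucaud, Hell and Naserasr [2] proved this for every $H$ that does not contain all three of a negative digon, a positive loop and a negative loop. They conjectured that the restriction is unnecessary, and Brewster and Siggers [4] proved the conjecture.

The hardness proof in [2] has four cases. Each finds an odd cycle in an auxiliary graph and then quotes the Hell–Nešetřil theorem [10]: deciding whether a graph maps to a fixed loopless non-bipartite graph is NP-complete. Most of the work lies in that theorem, which for connected targets is the all-positive case of the Theorem.

The Hell–Nešetřil theorem has been reproved several times [1, 5, 11, 15, 17]. The recent topological proof of Meyer and Opršal [15] uses the Taylor polymorphism criterion for hardness [6], an extension of a theorem of Larose and Zádori on homotopy groups [13], and the Lefschetz fixed-point theorem.

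### What is new

We give a direct proof of the unrestricted Theorem. Hardness takes three steps.

1. If the s-core has at least three edges, then a connected reflexive graph built from it has an even number of cliques (Section 3).
2. Every such graph has a retract $Y$, with at least two vertices, whose only idempotent homomorphisms $Y^3\to Y$ are the three projections (Section 4).
3. The graph $Y^3$ is then a clause gadget for 1-in-3-SAT (Section 5).

This one argument replaces the four cases of [2], the additional case in [4], and the proof of the Hell–Nešetřil theorem. It needs no universal algebra, homotopy groups or topological fixed-point theorem.

Section 6 is optional. It shows that if the Hell–Nešetřil theorem is granted, as in [2], then one gadget finishes the theorem of [2] from Section 3, with no topology.

### What is quoted

Sections 2–5 use only the following textbook facts.

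- 2-SAT is solvable in polynomial time.
- *Positive 1-in-3-SAT* is NP-complete ([16]; [8, LO4]). Its input is a family of three-element sets of variables, called clauses. It asks for a 0/1 assignment with exactly one 1 in each clause.
- Rational homology $\mathsf H_j$ is functorial and homotopy invariant. For a finite simplicial complex $S$, put $b_j(S)=\dim \mathsf H_j(S)$. If $S$ is connected, then $b_0(S)=1$. The Euler–Poincaré and Künneth formulas [9, Theorem 2.44 and Corollary 3B.7] give

$$\sum_j(-1)^j\,\#\{j\text{-simplices of }S\}=\sum_j(-1)^j b_j(S),\tag{E}$$

$$b_k(S\times S\times S)=\sum_{p+q+r=k}b_p(S)\,b_q(S)\,b_r(S).\tag{K}$$

### Sources of the ideas

The literals of Section 2 are a form of the switching graph [2, 3]. The arc graph of Section 3 is a version of Lovász's complex [14], and using such a complex to prove the Hell–Nešetřil theorem is the idea of [15].

Lemma 2 is a homological version of results of Larose and Zádori [13] and Larose [12], and it uses their method of passing to a minimal retract. Its second and fourth steps go back to Stong [18], and its third to Eckmann's work on means [7]. Using a graph power as a gadget and a copy of the core to fix constants is standard; see [6, 10]. Everything we need from these sources is proved below.

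## 2. Literals and the easy cases

The *literals* of $H$ are the symbols $+v$ and $-v$, for $v\in V(H)$. For signs $\alpha,\beta$, write
$$\alpha u\sim\beta v\quad\iff\quad H\text{ has an edge }uv\text{ of sign }\alpha\beta .$$
This relation is symmetric, and $x\sim y$ holds if and only if $-x\sim -y$.

Put $\phi(u)=s(u)\varphi(u)$ in the definition of an s-homomorphism. An edge $uv$ of sign $\sigma$ then imposes the condition $\phi(u)\sim\sigma\phi(v)$. So an instance of s-Hom$(H)$ is just a system of constraints $\pm p\sim\pm q$ on variables that range over the literals. In particular, the problem is in NP.

Replacing $H$ by its s-core preserves connectivity and does not change the problem. **From now on, $H$ is a connected s-core.**

Call a self-map $\phi$ of the literals an *endomorphism of $H$* if it preserves $\sim$ and satisfies $\phi(-x)=-\phi(x)$. Such a map gives an s-homomorphism from $H$ to itself, which is onto by minimality. So every endomorphism of $H$ is a bijection. Its inverse is one of its powers, and hence is also an endomorphism.

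Suppose $H$ has at most two edges. A two-edge path is not an s-core, and neither is a loop with a pendant edge: in both, a pendant edge folds onto the other edge, after switching at its leaf if necessary. So $H$ is a single vertex (possibly with loops), an edge, or a negative digon.

Encode a literal by one bit for its sign and, if $H$ has two vertices, one bit for its vertex. Then $x\sim y$ is a condition on the two sign bits, together with the condition that the vertex bits differ if they are present. Hence s-Hom$(H)$ reduces to 2-SAT.

**From now on, $H$ has at least three edges.**

## 3. An even number of cliques

A graph is *reflexive* if every vertex is adjacent to itself. We write $\approx$ for adjacency in reflexive graphs. A *clique* is any nonempty set of pairwise adjacent vertices; it need not be maximal.

An *arc* is an ordered pair $(x,y)$ of literals with $x\sim y$. Its *tail* is $x$ and its *head* is $y$. Let $A$ be the reflexive graph on the arcs in which
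$$(x,y)\approx(x',y')\quad\iff\quad x\sim y'\ \text{ and }\ x'\sim y .$$
The Klein four-group $K=\{1,\nu,\rho,\nu\rho\}$ acts on $A$ by automorphisms, where
$$\nu(x,y)=(-x,-y),\qquad \rho(x,y)=(y,x).$$

The arcs with a given tail $z$ form a clique, so they lie in one component $X_z$ of $A$. We have
$$X_{-z}=\nu X_z,\qquad\text{and}\qquad X_z=\rho X_w\ \text{ whenever } z\sim w .\tag{1}$$
Since $H$ is connected, (1) shows that $K$ permutes the components of $A$ transitively. Since $K$ is abelian, all components have the same stabiliser $\Gamma\le K$. Fix one component $X$.

**Lemma 1.** *No clique of $X$ is $\Gamma$-invariant. Consequently, $X$ has an even number of cliques.*

*Proof.* The first statement implies the second, because every $\Gamma$-orbit of cliques then has size 2 or 4.

Suppose $C$ is a $\Gamma$-invariant clique of $X$, and pick $e=(x,y)\in C$. For each literal $z$, choose $g_z\in K$ with $g_zX=X_z$, in such a way that $g_{-z}=\nu g_z$. Define
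$$\phi(z)=\text{the tail of }g_ze .$$
Then $\phi(-z)=-\phi(z)$.

If $z\sim w$, then $g_zX=\rho g_wX$ by (1). Hence $g_z^{-1}\rho g_w\in\Gamma$, and $g_zC=\rho g_wC$. This set is a clique, so $g_ze\approx\rho g_we$. The first of these arcs has tail $\phi(z)$ and the second has head $\phi(w)$, so $\phi(z)\sim\phi(w)$. Thus $\phi$ is an endomorphism of $H$, and is therefore onto.

The values of $\phi$ lie in $\{\pm x,\pm y\}$, so $H$ has at most two vertices. Having at least three edges, it has a loop. A loop gives an arc $(z,z)$ or $(z,-z)$, which is fixed by $\rho$ or $\nu\rho$ respectively. So $\Gamma$ contains $\rho$ or $\nu\rho$, and $K=\Gamma\cup\nu\Gamma$.

We could therefore have chosen every $g_z$ in $\{1,\nu\}$. With that choice, the values of $\phi$ lie in $\{\pm x\}$. So $H$ has one vertex and at most two edges, a contradiction. ∎

For example, if $H$ is a positive triangle, then $X$ is a reflexive hexagon, with 12 cliques. For the negative digon, which has only two edges, the same construction gives a reflexive $K_4$, with 15 cliques.

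## 4. From parity to projections

A *retract* of a graph is an induced subgraph $Y$ onto which the graph has a homomorphism that fixes $Y$ pointwise. In a power $Y^n$, two tuples are adjacent if they are adjacent in every coordinate. A map $f:Y^3\to Y$ is *idempotent* if $f(y,y,y)=y$ for all $y$.

For a reflexive graph $Y$, let $\|Y\|$ be its *clique complex*: the space of formal convex combinations $\sum_y\mu(y)\,y$ of vertices whose support is a clique. A homomorphism $h$ extends linearly to clique complexes, and so induces a map $h_*$ on homology.

**Lemma 2.** *Let $X$ be a finite connected reflexive graph with an even number of cliques. Then $X$ has a retract $Y$, with at least two vertices, such that every idempotent homomorphism $f:Y^3\to Y$ is a projection.*

*Proof.* The left side of (E) for $\|X\|$ is even, while $b_0=1$. So $\|X\|$ has nonzero homology in some positive degree. Let $Y$ be a retract of $X$ with the fewest vertices among those that also have this property. Then $Y$ is connected and has at least two vertices. Put $S=\|Y\|$, and let $k\ge1$ be least with $\mathsf H_k(S)\neq0$.

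**Step 1. If a homomorphism $h:Y\to Y$ is not bijective, then $h_*$ is nilpotent on $\mathsf H_k(S)$.**

By finiteness, some power $r=h^m$ with $m\ge1$ satisfies $r\circ r=r$. Its image is a retract $Z$ of $X$ that is smaller than $Y$. So $h_*^m$ factors through $\mathsf H_k(\|Z\|)=0$.

**Step 2. If every neighbour of $u$ in $Y$, including $u$ itself, is a neighbour of $v$, then $u=v$.**

Let $h$ send $u$ to $v$ and fix all other vertices. For each clique $C$, the set $C\cup h(C)$ is a clique. So $h$ is a homomorphism, and on $S$ it is homotopic to the identity along straight lines. By Step 1, $h$ is bijective, and hence $u=v$.

Now let $f:Y^3\to Y$ be an idempotent homomorphism. Fix a vertex $o$, and define homomorphisms from $Y$ to itself by
$$f_1(y)=f(y,o,o),\qquad f_2(y)=f(o,y,o),\qquad f_3(y)=f(o,o,y).$$

**Step 3. Some $f_i$ is an automorphism.**

Let $\delta:S\to S^3$ be the diagonal map. Let $\iota_1,\iota_2,\iota_3:S\to S^3$ be the inclusions of the three axes through $(o,o,o)$. The three projections induce a linear map
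$$\pi:\mathsf H_k(S^3)\to \mathsf H_k(S)^3 .$$
It sends $\sum_i\iota_{i*}c_i$ to $(c_1,c_2,c_3)$, so it is onto. By (K) and the choice of $k$, we have $b_k(S^3)=3b_k(S)$, so $\pi$ is bijective. Since $\pi(\delta_*c)=(c,c,c)$, it follows that
$$\delta_*=\iota_{1*}+\iota_{2*}+\iota_{3*}.\tag{2}$$

The map $f$ sends a product of three cliques to a clique. So it extends to the continuous map
$$F:S^3\to S,\qquad F(\mu_1,\mu_2,\mu_3)=\sum_{a,b,c}\mu_1(a)\mu_2(b)\mu_3(c)\,f(a,b,c).$$
Here $F\iota_i$ is the linear extension of $f_i$.

If $\mu$ has support $C$, then $C\subseteq f(C^3)$ by idempotence. So $\mu$ and $F(\mu,\mu,\mu)$ are both supported on the clique $f(C^3)$, and $F\delta$ is homotopic to the identity along straight lines. Applying $F_*$ to (2) gives
$$\mathrm{id}=f_{1*}+f_{2*}+f_{3*}\quad\text{on }\mathsf H_k(S).$$
The identity has nonzero trace, and nilpotent maps have trace zero. By Step 1, some $f_i$ is bijective. As $Y$ is finite, this $f_i$ is an automorphism.

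**Step 4. The map $f$ is a projection.**

Say $f_1$ is an automorphism. Let $z\approx z'$ in $Y^2$, and suppose that $f(\cdot,z)$ is an automorphism. Every neighbour of $f(y,z)$ then has the form $f(y',z)$ with $y'\approx y$, and so is adjacent to $f(y,z')$. By Step 2, $f(y,z')=f(y,z)$ for all $y$.

The graph $Y^2$ is connected, because $Y$ is connected and reflexive. Starting from $z=(o,o)$, we conclude that $f(y,z)$ does not depend on $z$. Hence $f(y,z)=f(y,y,y)=y$. ∎

## 5. The reduction

Apply Lemma 2 to the graph $X$ of Lemma 1. Name two distinct vertices of the resulting retract $Y$ as $0$ and $1$. Note that $Y$ is also a retract of $A$, since the other components of $A$ can be sent to $0$.

Given an instance of positive 1-in-3-SAT, build a reflexive graph $B$ as follows.

- For each clause, take a copy of $Y^3$. Label its vertices $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ with the three variables of the clause.
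- Identify vertices that have the same label.
- In every copy, *pin* each diagonal vertex $(y,y,y)$ to the value $y$.

*The instance is satisfiable if and only if some homomorphism $B\to A$ respects the pins.* Given a satisfying assignment, use on each copy the projection onto the coordinate of its true variable. Each labelled vertex then receives the value of its variable, so these projections agree. Conversely, compose a pin-respecting homomorphism with the retraction $A\to Y$. By Lemma 2, the result is a projection on each copy. So it gives one variable of each clause the value $1$ and the other two the value $0$.

It remains to write this condition as an instance of s-Hom$(H)$.

- Take a variable $t_v$ for each vertex $v$ of $H$, and write $t_{\pm v}$ for $\pm t_v$. Impose $t_x\sim t_y$ whenever $x\sim y$.
- Give each vertex $b$ of $B$ a pair $(p_b,q_b)$. If $b$ is pinned to the arc $(x,y)$, this pair is $(t_x,t_y)$. Otherwise it consists of two new variables.
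- Impose $p_b\sim q_c$ for every ordered pair $(b,c)$ of adjacent vertices of $B$, including $b=c$.

By the definition of $A$, the solutions with $t_x=x$ for all $x$ are exactly the pin-respecting homomorphisms $b\mapsto(p_b,q_b)$ from $B$ to $A$.

In an arbitrary solution, the map $x\mapsto t_x$ is an endomorphism of $H$. Applying its inverse to the values of all variables gives a solution with $t_x=x$ for all $x$.

So the system is solvable if and only if the 1-in-3-SAT instance is satisfiable. Since $H$ and $Y$ are fixed, the system has linear size and can be built in polynomial time. This proves the Theorem. ∎

## 6. A shortcut if the Hell–Nešetřil theorem is granted

Suppose, as in [2], that the target does not contain all three of a negative digon, a positive loop and a negative loop. Its s-core $H$ inherits this property. If we also quote [10], the following argument can replace Sections 4 and 5.

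For $g\in\Gamma$, let $A_g$ be the undirected graph on the arcs that joins $a$ to $b$ when $a\approx gb$. The homomorphism problem for $A_g$ reduces to s-Hom$(H)$: give each input vertex two variables with $p\sim q$, and write each edge condition $(p,q)\approx g(p',q')$ as two constraints.

The graph $A_g$ is not bipartite. Indeed, if $a\approx b$, then $gb$ is joined to both $a$ and $b$. So a proper 2-colouring would be constant on $X$, although $b\in X$ is joined to $gb\in X$.

By [10], we are done unless every $A_g$ has a loop, that is, an arc $a$ with $a\approx ga$. Translating by $K$, we may take $a\in X$. If $\Gamma$ is generated by one element $g$, then the clique $\{a,ga\}$ contradicts Lemma 1. Otherwise $\Gamma=K$, and the condition $(x,y)\approx g(x,y)$ gives:

- for $g=\rho$, a positive loop $x\sim x$;
- for $g=\nu\rho$, a negative loop $x\sim-x$;
- for $g=\nu$, parallel edges $x\sim y$ and $x\sim-y$.

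The parallel edges form a negative digon, since a vertex with both loops would be the whole s-core. So $H$ contains all three structures, contrary to the hypothesis. ∎
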